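\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\EE{\mathbb E}
\let\eps=\varepsilon
\def\rk{\operatorname{rk}}
\def\Var{\operatorname{Var}}
\def\End{\operatorname{End}}
\def\Cl{\operatorname{Cl}}
\def\frg{{\mathfrak g}}
\def\frh{{\mathfrak h}}
\def\frp{{\mathfrak p}}
\def\frt{{\mathfrak t}}
\def\fra{{\mathfrak a}}
\def\cM{\mathcal M}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\one{\mathbf 1}
\def\norm#1{\left\|#1\right\|}
\def\abs#1{\left|#1\right|}
\def\<{\langle}
\def\>{\rangle}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\E{\mathrm E}
\def\F{\mathrm F}
\def\G{\mathrm G}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{thm}{Theorem}
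\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{Example}[equation]{Example}

\begin{document}

\title{Vafa-Witten Estimates in Arbitrary Rank Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the simply connected spin symmetric spaces of compact type
on which no enlargement of the metric raises the first eigenvalue
of the squared Dirac operator, and we prove rigidity for them.
On all the others the eigenvalue can be raised,
but at most by the factor~$364/363$. This factor is optimal.
\end{abstract}

\maketitle

Call a metric~$g$ on a closed spin manifold {\em extremal\/} if
	$$\lambda_1(\bar D^2)\le\lambda_1(D^2)$$
for every metric~$\bar g\ge g$,
where~$D$ and~$\bar D$ are the Dirac operators of~$g$ and~$\bar g$.
Using the method of Vafa and Witten~\cite{VW},
Herzlich showed in~\cite{herz} that round spheres are extremal.
After work of Davaux and Min-Oo~\cite{DM} on complex projective spaces,
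Goette proved extremality in~\cite{G} for simply connected spin symmetric
spaces~$G/H$ of compact type with~$\rk G-\rk H\le1$,
together with a rigidity statement due to Listing.
B\"ar~\cite{Baer2} later extended Herzlich's theorem to manifolds
that map to a sphere with nonzero degree.

Goette's index arguments stop at rank difference one,
and we know of no later result on this eigenvalue problem beyond that range.
Here we drop the rank condition.
The estimate extends to many more spaces, but not to all.

\begin{thm}\label{thm1}
  Let~$M$ be a simply connected spin symmetric space of compact type
  with irreducible factors~$G_j/H_j$, and put~$k_j=\rk G_j-\rk H_j$.
  A symmetric metric~$g$ on~$M$ is extremal if and only if
  \begin{itemize}
  \item[(a)] each factor that is a Lie group is one of~$\SU(2)$,
    $\Spin(4m)$ with~$m\ge2$, $\E_7$, $\E_8$, and
  \item[(b)] $\sum_j\max(k_j-1,0)\le2$,
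    where the sum runs over the factors that are not Lie groups.
  \end{itemize}
  If~{\rm(a)} and~{\rm(b)} hold,
  then~$\bar g\ge g$ and~$\lambda_1(\bar D^2)=\lambda_1(D^2)$
  imply~$\bar g=g$.
  Otherwise there are metrics~$\bar g\ge g$, arbitrarily $C^0$-close to~$g$,
  with~$\lambda_1(\bar D^2)>\lambda_1(D^2)$.
\end{thm}

Thus all products of spaces of rank difference at most one are extremal,
while~$\SU(3)$ is not.
Apart from Lie groups, the irreducible spin spaces with~$k_j\ge2$
are~$\E_6/\F_4$ and~$\E_6/\mathrm{PSp}(4)$ with~$k_j=2$,
and~$\SU(2m)/\Sp(m)$ and~$\SU(2m)/\SO(2m)$ with~$k_j=m-1$, see~\cite{CG}.
The first two are extremal,
and the two series are extremal precisely for~$m\le4$.
Where extremality fails, it fails by very little.

\begin{thm}\label{thm2}
  Let~$(M,g)$ be any simply connected spin symmetric space of compact type.
  If~$\bar g\ge g$, then
	$$\lambda_1(\bar D^2)\le\frac{364}{363}\,\lambda_1(D^2)\;.$$
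  For~$M=\G_2$, the constant cannot be lowered.
\end{thm}

As in~\cite{VW}, \cite{herz} and~\cite{G},
we compare a twisted Dirac operator that has a kernel
with a sum of copies of~$\bar D$.
Our twisting connections form a family over a product of intervals and discs,
and a real family index produces the kernel.
Herzlich used a one-parameter family on odd-dimensional spheres,
and Lockman and Zeidler~\cite{LZ} used Clifford-linear families over tori
to prove scalar curvature rigidity for products of convex hypersurfaces.
Our family contains many flat connections,
and we average the Vafa-Witten estimate over them.
This reduces the upper bounds to a rounding problem in the weight lattice.

The counterexamples come from a statement that holds on every spin manifold.
We write~$c(\vartheta)$ for Clifford multiplication by a form~$\vartheta$,
and we count eigenvalues with multiplicity.

\begin{thm}\label{thm3}
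  Let~$(Y,g)$ be a closed Riemannian spin manifold,
  and let~$\vartheta$ be a real differential form
  all of whose components have degree~$\equiv3$ mod~$4$.
  Then there are smooth metrics~$g_\nu$ converging uniformly to~$g$ such that
	$$\lim_{\nu\to\infty}\lambda_j(D_{g_\nu}^2)
	=\lambda_j\bigl((D_g+c(\vartheta))^2\bigr)\qquad\text{for all }j\;.$$
\end{thm}

The metrics are helical with small amplitude and high frequency.
Downes, Levitin and Vassiliev~\cite{DLV} observed that perturbations
of this shape shift Dirac eigenvalues of the $3$-torus at second order.

\begin{rem}
Goette noted in~\cite{G} that his estimate survives the addition
of a potential to~$\bar D$.
Theorem~\ref{thm3} gives a partial converse:
every extremal metric
satisfies~$\lambda_1((D+c(\vartheta))^2)\le\lambda_1(D^2)$
for all~$\vartheta$ as above.
\end{rem}

\begin{rem}
Theorem~\ref{thm2} gives the best constant that serves all spaces at once.
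We determine the best constant of an individual non-extremal space
only for~$\G_2$ and for~$\SU(3)$, where it is~$676/675$,
see Example~\ref{G2Ex}.
\end{rem}

\section{The First Eigenspace of a Symmetric Metric}\label{EigenSect}

Write~$M=G/H$, where~$G$ is simply connected and acts almost effectively,
and~$H$ is the fixed group of an involution~$\theta$.
Let~$\frg=\frh\oplus\frp$ be the eigenspace decomposition,
and put~$n=\dim M$ and~$k=\rk G-\rk H$.
We extend~$g$ to a scalar product on~$\frg$ invariant under~$G$ and~$\theta$,
and we let~$e_1,\dots,e_n$ be an orthonormal base of~$\frp$.

The isotropy representation lifts to~$\Spin(\frp)$,
so~$H$ acts on~$\Sigma=\Cl(\frp)\otimes\C$ by left multiplication.
We use~$\Sigma$ in place of the spinor module,
which changes only the multiplicities in the spectrum of~$D^2$.
It carries a grading, a complex conjugation and right Clifford multiplication.
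Left multiplication by~$e_i$ is denoted by~$c_i$, with~$c_i^2=-1$.

Let~$c_G(V)$ and~$c_H(V)$ denote the nonnegative Casimir operators
on a module~$V$.
For a unitary $G$-module~$(V,\pi)$,
Parthasarathy's formula~\cite{Parth} reads
\begin{equation}\label{Parth}
  \Bigl(\sum_ic_i\otimes\pi(e_i)\Bigr)^2
  =c_G(V)+c_H(\Sigma)-c_H(\Sigma\otimes V)\;.
\end{equation}
For an $H$-module~$E$, the Peter-Weyl theorem gives
\begin{equation}\label{PW}
  L^2\bigl(M;G\times_H(\Sigma\otimes E)\bigr)
  =\overline{\bigoplus\nolimits_\beta
    (V^\beta)^*\otimes(\Sigma\otimes E\otimes V^\beta)^H}\;,
\end{equation}
where~$(V^\beta,\pi^\beta)$ is irreducible with highest weight~$\beta$.
The Dirac operator twisted by the reductive connection
acts on the $\beta$-summand as~$\sum_ic_i\otimes\pi^\beta(e_i)$.

Let~$\frt_H\subset\frh$ be a maximal abelian subalgebra.
Its centraliser~$\frt=\frt_H\oplus\fra$ is maximal abelian in~$\frg$,
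with~$\fra\subset\frp$ and~$\dim\fra=k$.
We regard weights as elements of~$\frt$
and write~$\nu=\nu^++\nu^-\in\frt_H\oplus\fra$.
A root is {\em noncompact\/} if its root space lies in~$\frp\otimes\C$.
The roots of~$H$ are the~$\alpha^+$ for the other roots~$\alpha$.

Fix a positive chamber for~$H$, with half sum of positive roots~$\rho_H$.
Call a positive system for~$G$ {\em admissible\/}
if it is defined by a regular element in this chamber.
By perturbing~$\rho_H$,
we find an admissible system~$\Phi^+$ for which~$\rho_H$ is dominant.
Let~$\rho\in\frt_H$ be its half sum,
and let~$W^1$ be the set of Weyl group elements~$w$
with~$w\Phi^+$ admissible. These commute with~$\theta$.
The $H$-types of~$\Sigma$ are the modules~$E_w$
with highest weights~$w\rho-\rho_H$ for~$w\in W^1$,
each with multiplicity~$2^{(n+k)/2}$, see~\cite[Section~2.3]{HP}.
Hence~$c_H(\Sigma)=\abs\rho^2-\abs{\rho_H}^2$,
and~$D^2=\abs{\beta+\rho}^2-\abs{\rho_H}^2$ on the $\beta$-summand.

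Milhorat computed~$\lambda_1(D^2)$ for simple~$G$ in~\cite{Mil1}
and~\cite{Mil2}. We need the whole eigenspace, so we give a uniform argument.

\begin{Lemma}\label{RootLemma}
  Let~$\alpha$ be a simple root.
  If~$\theta\alpha=\alpha$, then~$\<\rho_H,\alpha^\vee\>\in\{0,1\}$.
  Otherwise~$\theta\alpha\perp\alpha$ and~$\<\rho_H,\alpha^\vee\>=\frac12$.
  The simple roots orthogonal to~$\rho_H$
  are noncompact and pairwise orthogonal.
\end{Lemma}

\begin{proof}
  As a weight of~$H$, the element~$\rho-\rho_H$ equals~$\nu^+$
  for some weight~$\nu$ of~$G$.
  Pairing~$\nu$ with~$\alpha^\vee$ and~$\theta\alpha^\vee$ shows
  that~$2\<\rho_H,\alpha^\vee\>$ is an integer,
  which is even if~$\theta\alpha=\alpha$.

  Suppose that~$\alpha$ is not noncompact.
  The height of a root~$\beta$ depends linearly on~$\beta^+$,
  so~$\alpha^+$ is a simple root of~$H$.
  Hence~$\<\rho_H,\alpha^\vee\>=\abs{\alpha^+}^2/\abs\alpha^2$.
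  This is~$1$ if~$\theta\alpha=\alpha$,
  it is~$\frac12$ if~$\theta\alpha\perp\alpha$,
  and it is~$\frac14$ otherwise, which we have just excluded.

  Now let~$\alpha$ be noncompact with~$\<\rho_H,\alpha\>>0$.
  Then there is a positive root~$\beta\ne\alpha$
  such that~$\beta^+$ is simple for~$H$ and~$\<\beta^+,\alpha\>>0$.
  The reflected root~$s_\alpha\beta$ is positive, so
	$$0\le\<\rho_H,s_\alpha\beta\>
	=\tfrac12\abs{\beta^+}^2-\<\beta^+,\alpha\>\,\<\rho_H,\alpha^\vee\>\;.$$
  Since~$\alpha$ is a weight of~$H$,
  the number~$2\<\beta^+,\alpha\>/\abs{\beta^+}^2$ is a positive integer.
  Thus~$\<\rho_H,\alpha^\vee\>\le1$.

  Finally, if two noncompact simple roots are not orthogonal,
  then their sum is a root of~$H$, so it is not orthogonal to~$\rho_H$.
\end{proof}

Let~$I$ index the simple roots orthogonal to~$\rho_H$,
let~$O$ index one root from each pair~$\{\alpha,\theta\alpha\}$
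of distinct simple roots, and put~$B=O\cup I$.
For~$b\in B$, let~$\alpha_b$ be the simple root
and~$\omega_b$ the fundamental weight.
The~$\omega_b^-$ with~$b\in O$ form a base of~$\fra$, and the lemma says that
	$$\rho-\rho_H=\sum_{b\in B}\omega_b^+\;.$$
The stabiliser~$W_I\cong(\Z/2)^I$ of~$\rho_H$ is generated by the reflections
in the roots of~$I$. It lies in~$W^1$ and fixes~$\fra$.
The weights~$\nu$ of~$G$ with~$\nu^+=\rho-\rho_H$ are
	$$\gamma_x=\rho-\rho_H+\sum_{b\in O}x_b\,\omega_b^-
	\qquad\text{with }x\in(2\Z+1)^O\;.$$
Let~$m_0$ be the minimum of~$\abs{\gamma_x^-}^2$,
and let~$\cM$ be the set of~$x$ that attain it.
Adding~$\mp(\alpha_b-\theta\alpha_b)$ to~$\gamma_x$
changes~$\abs{\gamma_x^-}^2$ by~$\abs{\alpha_b}^2(2\mp x_b)$.
Hence~$\cM\subset\{\pm1\}^O$, and~$\gamma_x$ is dominant for~$x\in\cM$.

\begin{Proposition}\label{EigenProp}
  We have~$\lambda_1(D^2)=m_0+4\<\rho,\rho-\rho_H\>$.
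  The first eigenspace is the sum of the $\gamma_x$-summands with~$x\in\cM$.
  Each~$V^{\gamma_x}$ contains~$E_w$ exactly once if~$w\in W_I$,
  and not at all if~$w\in W^1\setminus W_I$.
\end{Proposition}

\begin{proof}
  Since~$\Sigma$ is self-dual,
  the $\beta$-summand is nonzero if and only if~$V^\beta$ contains some~$E_w$.
  In that case~$V^\beta$ has a weight~$\nu$ with~$\nu^+=w\rho-\rho_H$.
  Then~$\nu-w\rho+\rho$ is one of the~$\gamma_x$,
  so~$\abs{\nu^-}^2\ge m_0$. Therefore
	$$\abs{\beta+\rho}^2\ge\abs{\nu+w\rho}^2
	=\abs{2w\rho-\rho_H}^2+\abs{\nu^-}^2\ge\abs{2\rho-\rho_H}^2+m_0\;.$$
  Equality holds if and only if~$\nu=w\beta$, $w\in W_I$ and~$x\in\cM$,
  and then~$\beta=\gamma_x$.
  The weight~$w\beta$ has multiplicity one, so~$E_w$ occurs at most once.
  Conversely, for~$w\in W_I$ and~$x\in\cM$,
  the vector of weight~$w\gamma_x$ in~$V^{\gamma_x}$
  is highest for the admissible system~$w\Phi^+$, so it generates~$E_w$.
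\end{proof}

\section{A Family of Connections}\label{FamSect}

Let~$(V_b,\pi_b)$ be the fundamental representation
with highest weight~$\omega_b$.
For~$b\in I$, let~$T_b$ be a unitary involution of~$V_b$
with~$T_b\pi_b(X)T_b=\pi_b(\theta X)$.
Put~$U=\R^O\oplus\C^I$ and~$V=\bigotimes_{b\in B}V_b$.
For~$t\in U$ and~$X\in\frp$, define
	$$\pi_t(X)=\sum_{b\in O}t_b\,\pi_b(X)
	+\sum_{b\in I}\bigl(\operatorname{Re}t_b
		+\sqrt{-1}\,\operatorname{Im}t_b\;T_b\bigr)\pi_b(X)\;,
	\qquad C_t=\sum_ic_i\otimes\pi_t(e_i)\;.$$
The operator~$C_t$ on~$\Sigma\otimes V$ is selfadjoint, odd
and $H$-equivariant, and it is linear in~$t$.

If~$\abs{t_b}=1$, then the $b$-th summand of~$\pi_t$ extends
the action of~$\frh$ on~$V_b$ to an action of~$\frg$.
This action is~$\pi_b$ or~$\pi_b\circ\theta$ if~$b\in O$.
It is the conjugate of~$\pi_b$ by~$e^{\sqrt{-1}\phi T_b/2}$
if~$b\in I$ and~$t_b=e^{\sqrt{-1}\phi}$.
We call~$s\in U$ a {\em corner\/} if all~$\abs{s_b}=1$,
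and a {\em partial corner\/} if all~$\abs{s_b}\in\{0,1\}$.
A corner is {\em minimal\/} if its $\R^O$-component lies in~$\cM$.
The convex hull of the corners is
	$$Z=\bigl\{\,t\in U\bigm|\abs{t_b}\le1\text{ for all }b\,\bigr\}\;.$$
Define a positive quadratic form on~$U$ by
\begin{equation}\label{QDef}
  Q(t)=\Bigl|\sum_{b\in O}t_b\,\omega_b^-\Bigr|^2
  +4\sum_{b\in B}\<\rho,\omega_b\>\abs{t_b}^2\;.
\end{equation}
Then~$Q(s)=\lambda_1(D^2)$ for minimal corners~$s$.
Let~$K=(\Sigma\otimes V)^H$.

\begin{Proposition}\label{CliffProp}
  \begin{enumerate}
  \item For each partial corner~$s$, we have~$C_s^2\le Q(s)$.
  \item For each~$t\in U$, we have~$C_t^2=Q(t)$ on~$K$.
  \item The $H$-module~$V$ contains each~$E_w$ with~$w\in W_I$ once,
    and no other type of~$\Sigma$. These submodules lie in different
    joint eigenspaces of the~$T_b$.
    In particular, $\dim K=2^{\abs I+(n+k)/2}$.
  \item For a minimal corner~$s$,
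    the $Q(s)$-eigenspace of~$C_s^2$ is~$K$.
  \end{enumerate}
\end{Proposition}

Part~(2) is related to the Clifford algebra structure of~$\Cl(\frp)^H$
described in~\cite{Kos} and~\cite{CGKP}, but we do not use those results.

\begin{proof}
  Let~$s$ be a partial corner with support~$S\subset B$.
  Then~$V_S=\bigotimes_{b\in S}V_b$ is a $G$-module.
  One of its summands has highest weight
	$$\gamma_s=\sum_{b\in S}\omega_b^++\sum_{b\in O}s_b\,\omega_b^-\;,$$
  and the others have lower highest weights and smaller Casimir eigenvalues.

  Each $H$-type of~$\Sigma\otimes V_S^*$ has a highest
  weight~$w\rho-\rho_H-\nu^+$, with~$w\in W^1$ and~$\nu$ a weight of~$V_S$.
  Write~$w^{-1}\nu=\gamma_s-\eta$, where~$\eta$ is a sum of positive roots.
  The element~$\rho-\gamma_s^+=\rho_H+\sum_{b\notin S}\omega_b^+$ is dominant,
  so
	$$\abs{w\rho-\nu^+}=\abs{\rho-\gamma_s^++\eta^+}
	\ge\abs{\rho-\gamma_s^+}\;.$$
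  Hence~$c_H(\Sigma\otimes V_S)\ge\abs{\rho-\gamma_s^+}^2-\abs{\rho_H}^2$,
  and~\eqref{Parth} gives
	$$C_s^2\le\abs{\gamma_s+\rho}^2-\abs{\rho-\gamma_s^+}^2=Q(s)\;.$$
  This proves~(1).

  For a minimal corner, Proposition~\ref{EigenProp} applies to the top summand
  of~$V$, and it shows that the other summands contain no type of~$\Sigma$.
  The copy of~$E_w$ is generated by~$v_w=\bigotimes_bv_{b,w}$,
  where~$v_{b,w}\in V_b$ has weight~$w\omega_b$.
  For~$b\in I$, this weight is~$\omega_b$ or~$\omega_b-\alpha_b$.
  As~$\alpha_b$ is noncompact,
  $T_b$ has opposite eigenvalues in the two cases. This proves~(3).

  Return to a partial corner~$s$.
  On~$K$, we have~$c_H(\Sigma\otimes V_S)=c_H(V_{B\setminus S})$.
  Each~$v_{b,w}$ is highest for~$w\Phi^+$ under all the actions of~$\frg$
  described above. Since~$w\in W_I$ fixes~$\rho_H$, it follows that
	$$c_G(V_S)=\abs{\gamma_s+\rho}^2-\abs\rho^2
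	\qquad\text{and}\qquad
	c_H(V_{B\setminus S})=\abs{\rho-\gamma_s^+}^2-\abs{\rho_H}^2$$
  on~$v_w$, and hence on~$E_w\subset V$.
  Thus~$C_s^2=Q(s)$ on~$K$.
  A quadratic map on~$U$ that vanishes at all partial corners is zero,
  which gives~(2).
  Finally, \eqref{Parth} implies~$C_s^2\le Q(s)-c_H(\Sigma\otimes V)$
  for a minimal corner, and~(4) follows.
\end{proof}

The family has a real structure.
Let~$w_0$ be the longest element of the Weyl group.
Then~$-w_0$ commutes with~$\theta$.
It fixes~$\rho_H$, because~$-\rho_H$ is conjugate to~$\rho_H$.
So it induces an involution~$b\mapsto b^*$ of~$O$ and of~$I$.
There are antilinear isometries~$J_b\colon V_b\to V_{b^*}$ that
intertwine~$\pi_b$ with~$\pi_{b^*}$ if~$-w_0\omega_b=\omega_{b^*}$,
and with~$\pi_{b^*}\circ\theta$ otherwise.
We take~$J_{b^*}=J_b^{-1}$ if~$b^*\ne b$.
By Schur's lemma, $J_b^2=\pm1$ if~$b^*=b$,
and~$J_bT_b=\pm T_{b^*}J_b$ for~$b\in I$.
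Together with conjugation on~$\Sigma$,
the~$J_b$ give an antilinear isometry~$J$ of~$\Sigma\otimes V$ such that
\begin{equation}\label{JRel}
  J^2=\pm1\qquad\text{and}\qquad JC_tJ^{-1}=C_{t^*}\;.
\end{equation}
Here~$t\mapsto t^*$ is a linear involution of~$U$ with~$\abs{t^*_{b^*}}=\abs{t_b}$.
On~$\R^O\cong\fra$ it equals~$-w_0$.
It preserves~$Q$ and~$\cM$.

\section{The Averaged Vafa-Witten Estimate}\label{EstSect}

On~$\cV=G\times_HV$, let~$\nabla^t$ be the reductive connection plus
the invariant $1$-form~$\pi_t$.
Let~$D_t$ and~$\bar D_t$ be the Dirac operators of~$g$ and~$\bar g$
twisted by~$\nabla^t$.
If~$s$ is a corner, then~$\nabla^s$ is flat.
As~$M$ is simply connected,
$\bar D_s$ is then unitarily equivalent to a sum of copies of~$\bar D$.

A {\em rounding\/} of~$t\in Z$ is a random corner~$\eps$
with expectation~$\EE\,\eps=t$ such that each component~$\eps_b$
takes its values in a fixed pair of opposite points.
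Its {\em cost\/} is
	$$\EE\,Q(\eps-t)=\EE\,Q(\eps)-Q(t)\;.$$

\begin{Proposition}\label{EstProp}
  Let~$\bar g\ge g$ and~$t\in Z$, and suppose that~$\ker\bar D_t\ne0$.
  Then~$\lambda_1(\bar D^2)$ is at most the cost of any rounding of~$t$.
\end{Proposition}

\begin{proof}
  Identify the spinor bundles of~$g$ and~$\bar g$ as in~\cite{BG}.
  At a given point, choose the~$e_i$ so that the vectors~$\mu_ie_i$
  are $\bar g$-orthonormal, with~$0<\mu_i\le1$.
  Then~$\bar D_{t'}-\bar D_t=C^\mu_{t'-t}$,
  where~$C^\mu_t=\sum_i\mu_i\,c_i\otimes\pi_t(e_i)$.
  If~$\delta_1,\dots,\delta_n$ are independent random signs
  with means~$\mu_i$, then
  \begin{equation}\label{SignAv}
    C^\mu_t=\EE\,C^\delta_t\;.
  \end{equation}
  Each~$C^\delta_t$ is conjugate to~$\pm C_t$ by a product of some of the~$c_i$.
  So Proposition~\ref{CliffProp}~(1) gives~$(C^\mu_s)^2\le Q(s)$
  for all partial corners~$s$.

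  Let~$\eps'$ be an independent copy of the rounding~$\eps$.
  Then~$s=(\eps-\eps')/2$ is a random partial corner,
  and~$\EE\,q(\eps-t)=2\,\EE\,q(s)$ for each quadratic form~$q$ on~$U$.
  For~$\psi\in\ker\bar D_t$, we obtain
	$$\lambda_1(\bar D^2)\norm\psi^2\le\EE\norm{\bar D_\eps\psi}^2
	=\EE\norm{C^\mu_{\eps-t}\psi}^2=2\,\EE\norm{C^\mu_s\psi}^2
	\le\EE\,Q(\eps-t)\,\norm\psi^2\;.\qedhere$$
\end{proof}

\section{Shortest Vectors and Roundings}\label{LatSect}

Let~$N\subset\R^O$ be the $Q$-orthogonal complement of~$\cM$,
and let~$N^\perp=\operatorname{span}\cM\oplus\C^I$ be its complement in~$U$.
For a product, $U$, $Q$ and~$N$ are the direct sums of the data of the factors.
If we round independently in each factor, then the costs add up,
as do the first eigenvalues.
So we assume in this section that~$M$ is irreducible.

Suppose that~$M=L$ is a simple Lie group of rank~$r$,
with weight lattice~$\Lambda$, fundamental weights~$\varpi_i$
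and half sum of positive roots~$\rho_L$.
We use the numbering of~\cite{Bou}.
Put~$g_{ij}=\<\varpi_i,\varpi_j\>>0$
and~$\rho_i=\<\rho_L,\varpi_i\>=\sum_jg_{ij}$.
Here~$G=L\times L$ and~$I=\emptyset$,
and we take~$\omega_i=(\varpi_i,0)$.
Identify~$t\in\R^r$ with~$y=\sum_it_i\varpi_i$.
After rescaling the metric,
\begin{equation}\label{QGroup}
  Q(t)=\abs y^2+8\norm t^2\;,\qquad\text{where}\qquad
  \norm t^2=\sum_i\rho_it_i^2\ge\abs y^2\;.
\end{equation}
The set~$\cM$ consists of the shortest vectors of~$\rho_L+2\Lambda$.
In this normalisation their squared length is~$m_0$,
and~$\lambda_1(D^2)=m_0+8\abs{\rho_L}^2$.
If~$\Var\eps$ denotes the variance with respect to~$\abs{\,\cdot\,}$, then
\begin{equation}\label{Excess}
  \EE\,Q(\eps-t)-\lambda_1(D^2)=\Var\eps-m_0-8\norm t^2\;.
\end{equation}

Suppose next that~$M$ is not a Lie group and~$k\ge2$.
By Lemma~\ref{RootLemma}, $\frg$ is of type~$A_{2k+1}$ or~$E_6$,
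and~$\theta=-w_0$ on~$\frt$.
Choose~$O$ connected in the Dynkin diagram, and let roots have squared length~$2$.
The vectors~$\alpha_b-\theta\alpha_b$ for~$b\in O$ form the base dual to
the~$\omega_b^-$, and their Gram matrix is twice the Cartan matrix of~$A_k$.
So~$2\<\omega_b^-,\omega_{b'}^-\>=g_{bb'}$ for~$L=\SU(k+1)$, and
	$$\<\rho,\omega_b\>
	\ge\sum_{b'\in O}\<\omega_{b'}-\theta\omega_{b'},\omega_b\>=\rho_b\;.$$
Thus~$2Q|_{\R^O}$ is the form~\eqref{QGroup} of~$\SU(k+1)$
with the~$\rho_b$ replaced by numbers that are at least as large.

\begin{Proposition}\label{ShortProp}
  If~$M$ is not a Lie group, then~$\cM=\{\pm v\}$ for some~$v$,
  we have~$\dim N=\max(k-1,0)$, and~$s^*=-s$ for all~$s\in N$.
  If~$M$ is one of the groups in~{\rm(a)}, then~$N=0$.
  For all other groups, $N$ contains a vector~$s=s^*\ne0$.
\end{Proposition}

\begin{proof}
  The coset~$\rho_L+2\Lambda$ consists of the weights
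  whose pairings with all simple coroots are odd.
  We describe~$\cM$ in standard coordinates.

  For~$A_r$, weights are classes~$x\in\Z^{r+1}/\Z(1,\dots,1)$
  with~$(r+1)\abs x^2=\sum_{i<j}(x_i-x_j)^2$.
  On our coset, each term with~$j-i$ odd is at least~$1$.
  So~$\cM=\{\pm(1,0,1,0,\dots)\}$.
  This settles the spaces that are not Lie groups,
  the cases with~$k\le1$ being trivial.

  For~$B_r$, all coordinates are half-integers with odd consecutive
  differences, so~$\cM=\{\pm\frac12(1,-1,1,\dots)\}$.
  For~$C_r$ and~$D_r$, the coset consists of the integer vectors
  with alternating parities, with last coordinate odd for~$C_r$.
  So~$\cM$ consists of all~$(\dots,0,\pm1,0,\pm1)$ for~$C_r$,
  and of all~$(0,\pm1,\dots,\pm1,0)$ for~$D_r$ with~$r$ odd.
  For~$D_r$ with~$r$ even, it consists of all~$(\pm1,0,\dots,\pm1,0)$
  and all~$(0,\pm1,\dots,0,\pm1)$, and it spans~$\R^r$.

  For~$G_2$, $F_4$ and~$E_6$, let~$v=\sum_i\pm\varpi_i$
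  with opposite signs at adjacent nodes.
  Then~$v$ is a root of minimal length, and~$\abs v^2<2\ell$,
  where~$\ell$ is the least squared length in~$\Lambda\setminus\{0\}$.
  If~$v'\ne\pm v$ lies in the same coset,
  then~$(v\pm v')/2\in\Lambda\setminus\{0\}$,
  so~$\abs v^2+\abs{v'}^2\ge4\ell$. Hence~$\cM=\{\pm v\}$.

  For~$E_7$ and~$E_8$, the roots of even height form root systems
  of type~$A_7$ and~$D_8$. Their reflections preserve~$\rho_L+2\Lambda$
  and act irreducibly on~$\R^r$.
  Let~$v$ be uniformly distributed on~$\cM$.
  Then~$\EE\<v,y\>^2$ is a multiple of~$\abs y^2$.
  Taking for~$y$ a simple root, of squared length~$2$, we find
  \begin{equation}\label{Frame}
    \EE\bigl(\<v,y\>\,v\bigr)=\tfrac12\,y\qquad\text{for all }y\;.
  \end{equation}
  In particular, $\cM$ spans~$\R^r$.

  The fixed space of~$-w_0$ has dimension~$\lceil r/2\rceil$ for~$A_r$,
  $r-1$ for~$D_r$ with~$r$ odd, $4$ for~$E_6$, and~$r$ otherwise.
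  For the groups not in~(a),
  this exceeds the dimension of the span of~$\cM$, except for~$A_2$.
  For~$A_2$, we have~$v^*=-v$, so~$N$ is the fixed line.
\end{proof}

\begin{Proposition}\label{RoundProp}
  \begin{enumerate}
  \item Suppose that~$M$ is not a Lie group, or is one of the groups
    in~{\rm(a)}. Then each~$t\in Z\cap N^\perp$ has a rounding
    of cost at most~$\lambda_1(D^2)$, and strictly less if~$t\ne0$.
  \item For every~$M$, each~$t\in Z$ has a rounding
    of cost at most~$\frac{364}{363}\,\lambda_1(D^2)$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  We first construct a rounding for an arbitrary group~$L$.
  Let~$v=\sum_iv_i\varpi_i$ be uniformly distributed on~$\cM$.
  Independently for each~$i$, replace~$v_i$ by the sign of~$t_i$
  with probability~$\abs{t_i}$.
  The result~$\eps$ is a rounding of~$t$, and
  \begin{align*}
    \Var\eps&=\sum_ig_{ii}(1-t_i^2)
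      +\sum_{i\ne j}(1-\abs{t_i})(1-\abs{t_j})\,g_{ij}\,\EE(v_iv_j)\\
    &\le m_0+\sum_id_i\abs{t_i}+\norm t^2\;,
    \qquad\text{where}\quad
    d_i=2g_{ii}-2\,\EE\bigl(v_i\<v,\varpi_i\>\bigr)\;.
  \end{align*}
  Put~$\Gamma=\sum_i\max(d_i,0)^2/\rho_i$.
  By~\eqref{Excess} and the Cauchy-Schwarz inequality,
  \begin{equation}\label{Reset}
    \EE\,Q(\eps-t)-\lambda_1(D^2)
    \le\sqrt\Gamma\,\norm t-7\norm t^2\le\frac\Gamma{28}\;.
  \end{equation}
  The descriptions of~$\cM$ above and~\eqref{Frame} give the following values,
  in the standard coordinates of~\cite{Bou}.
  $$\renewcommand{\arraystretch}{1.25}
  \begin{array}{c|l|l|c|c}
    &\rho_i&d_i&\Gamma<&\abs{\rho_L}^2\\\hline
    A_3&\frac32,2,\frac32&\frac12,2,\frac12&2.4&5\\
    A_4&2,3,3,2&\frac45,2,2,\frac45&3.4&10\\
    B_3&\frac52,4,\frac94&1,4,1&4.9&\frac{35}4\\
    B_4&\frac72,6,\frac{15}2,4&1,4,5,2&7.3&21\\
    C_3&3,5,6&0,4,4&5.9&14\\
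    C_4&4,7,9,10&2,2,6,6&9.2&30\\
    F_4&8,15,\frac{21}2,\frac{11}2&4,10,7,1&13.6&39\\
    E_6&8,11,15,21,15,8
      &\frac83,2,\frac{14}3,14,\frac{14}3,\frac83&14.4&78\\
    E_7&17,\frac{49}2,33,48,\frac{75}2,26,\frac{27}2
      &3,6,11,23,14,7,2&24.2&\frac{399}2\\
    E_8&46,68,91,135,110,84,57,29&7,15,27,59,39,23,11,3&60.8&620
  \end{array}$$

  {\em Proof of~{\rm(1)}.}
  A rounding that uses only minimal corners costs~$\lambda_1(D^2)-Q(t)$.
  Such a rounding exists for~$t=0$.
  If~$M$ is not a Lie group or~$M=\SU(2)$,
  it exists for all~$t\in Z\cap N^\perp$:
  round the $\R^O$-component to~$\pm v$,
  and round each~$t_b$ with~$b\in I$ along a diameter of the disc.

  Let~$L=\E_7$ or~$\E_8$.
  If~$\norm t\ge\sqrt2$, then~\eqref{Reset} suffices, because~$\Gamma<98$.
  If~$\norm t\le1/\sqrt2$, then~\eqref{Frame} gives~$y=\EE(2\<v,y\>v)$
  and~$\EE\abs{2\<v,y\>}\le\sqrt2\abs y\le1$.
  So~$y$ lies in the convex hull of~$\cM=-\cM$,
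  and we can round to minimal corners.
  In the remaining range, write~$t=\sigma t'$
  with~$\norm{t'}=\sqrt2$ and~$\frac12<\sigma<1$.
  We have~$t'\in Z$, because all~$\rho_i\ge2$.
  Use the rounding of~$t'$ with probability~$2\sigma-1$,
  and that of~$t'/2$ otherwise. This is a rounding of~$t$ with
	$$\EE\,Q(\eps)<\lambda_1(D^2)+(2\sigma-1)\,Q(t')
	\le\lambda_1(D^2)+Q(t)\;.$$

  Let~$L=\Spin(2r)$ with~$r\ge4$ even, so that~$m_0=r/2$.
  In standard coordinates, $t_i=y_i-y_{i+1}$ for~$i<r$ and~$t_r=y_{r-1}+y_r$.
  The corners are the~$x\in\Z^r$
  with~$\abs{x_i-x_{i+1}}=\abs{x_{r-1}+x_r}=1$.
  Let~$j$ be the largest index with~$\abs{y_j}>\frac12$,
  or~$j=0$ if there is none, and put~$l=\min(j,r-2)$.

  We first choose~$x_i$ for~$i>l$, with mean~$y_i$
  and variance at most~$\frac12$.
  If~$j\le r-2$, pick one of the two parity classes of indices
  with probability~$\frac12$.
  Let~$x_i=\pm1$ with mean~$2y_i$ in this class, and~$x_i=0$ in the other.
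  If~$j>r-2$, round~$t_{r-1}$ and~$t_r$ independently to~$\pm1$.

  Next let~$\tau$ be uniform in~$(-1,1)$ and independent of these choices.
  For~$i\le l+1$, let~$z_i$ be the integer of the parity of~$l+1-i$
  that is nearest to~$y_i-y_{l+1}+\tau$.
  Almost surely, $z_{l+1}=0$ and~$\abs{z_i-z_{i+1}}=1$.
  Moreover, $z_i$ has mean~$y_i-y_{l+1}$ and variance at most~$1$.
  Putting~$x_i=x_{l+1}+z_i$ for~$i\le l$,
  we get a rounding with variance at most~$m_0+l$.

  By~\eqref{Excess}, it remains to show that~$l<8\norm t^2$ for~$t\ne0$.
  We may assume that~$l\ge1$.
  We have~$\rho_i=i(2r-1-i)/2$ for~$i\le r-2$,
  and~$\rho_{r-1}=\rho_r=r(r-1)/4$.
  Also~$y_i=t_i+\dots+t_{r-2}+\frac12(t_{r-1}+t_r)$ for~$i<r$,
  and~$y_r=\frac12(t_r-t_{r-1})$.
  The Cauchy-Schwarz inequality gives
	$$\frac14<y_j^2\le\norm t^2\sum_{i=l}^{r-1}\frac2{i(2r-1-i)}
	\le\norm t^2\,\frac{2(r-l)}{l(2r-1-l)}\le\frac{2\norm t^2}l\;.$$

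  {\em Proof of~{\rm(2)}.}
  If~$N=0$, this follows from~(1).
  Let~$L$ be a group of rank two, and put~$v=(1,-1)$ and~$\one=(1,1)$.
  The square~$Z$ is the union of the two triangles
  with vertices~$v$, $-v$ and~$\pm\one$.
  Let~$(Q_{ij})$ be the matrix of~$Q$.
  The $Q$-circumcentres of the triangles are~$\pm u$, where
  \begin{equation}\label{Centre}
    Q(u,v)=0\quad\text{and}\quad Q(u,\one)=2Q_{12}\;,
    \qquad\text{so that}\qquad
    Q(v-u)=\frac{Q_{11}Q_{22}}{Q_{11}Q_{22}-Q_{12}^2}\;Q(v)\;.
  \end{equation}
  Rounding~$t$ to the vertices of its triangle costs~$Q(v-u)-Q(t\mp u)$.
  For~$A_2$, $B_2$ and~$G_2$, the triple~$(Q_{11},Q_{22},Q_{12})$
  is~$(\frac{26}3,\frac{26}3,\frac13)$, $(13,\frac{17}2,\frac12)$
  and~$(42,78,3)$ up to scale.
  The quotient in~\eqref{Centre} is then~$\frac{676}{675}$,
  $\frac{442}{441}$ and~$\frac{364}{363}$.

  For the other groups, it suffices by~\eqref{Reset}
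  that~$\Gamma\le\frac35\abs{\rho_L}^2$,
  because~$\frac3{140}<\frac8{363}$.
  This holds in each row of the table.
  For the classical groups of rank~$r\ge5$,
  the description of~$\cM$ shows that~$\EE(v_i\<v,\varpi_i\>)\ge0$,
  and we have~$g_{ii}\le2\rho_i/(r+1)$.
  Hence~$\Gamma\le16\abs{\rho_L}^2/(r+1)^2\le\frac49\abs{\rho_L}^2$.

  Finally, let~$k\ge2$ and suppose that~$M$ is not a Lie group.
  We round the $\R^O$-component as for~$\SU(k+1)$.
  Enlarging the~$\rho_b$ does not increase~\eqref{Excess}
  and does not decrease~$\lambda_1(D^2)$.
  Each~$b\in I$ adds~$4\<\rho,\omega_b\>$ to~$\lambda_1(D^2)$,
  and at most that much to the cost.
\end{proof}

\section{The Real Family Index}\label{IndSect}

Let~$M$ be arbitrary again.
By~\eqref{PW}, the space of $G$-invariant twisted spinors is~$K$,
and~$D_t$ acts on it as~$C_t$.

\begin{Lemma}\label{InvLemma}
  For all~$t\in Z$, the operator~$D_t$ is invertible
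  on the $L^2$-orthogonal complement of~$K$.
\end{Lemma}

\begin{proof}
  Fix~$\beta\ne0$ and work on~$(\Sigma\otimes V\otimes V^\beta)^H$.
  We show that~$D_tD_0+D_0D_t$ is positive.
  It is affine in~$t$, so we may assume that~$t=s$ is a corner.

  Let~$\nu$ be a weight of~$(V,\pi_s)$,
  and let~$\xi$ be the dominant conjugate of~$\nu^+$.
  Then~$\theta\xi=\xi$,
  so~$\abs{\nu^+}^2=\<\nu,\nu^+\>\le\<\gamma_s,\xi\>
  \le\abs{\gamma_s^+}\abs{\nu^+}$.
  Also~$\<\nu^+,\rho_H\>\le\<\gamma_s^+,\rho_H\>$.
  Hence~$\abs{\nu^++\rho_H}\le\abs{\gamma_s^++\rho_H}=\abs\rho$,
  and therefore~$c_H(V)\le c_H(\Sigma)$.
  Now~\eqref{Parth} gives
	$$D_0^2=c_G(V^\beta)+c_H(\Sigma)-c_H(V)
	\ge\abs\beta^2+2\<\rho,\beta\>\;.$$

  Define~$2\Omega_\pm=c_G(V\otimes V^\beta)-c_G(V)-c_G(V^\beta)$,
  where~$G$ acts on~$V$ through~$\pi_{\pm s}$.
  The two actions agree on~$\frh$ and are opposite on~$\frp$, so
	$$C_sD_0+D_0C_s=-2\sum_i\pi_s(e_i)\otimes\pi^\beta(e_i)
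	=\Omega_+-\Omega_-\;.$$
  Each eigenvalue of~$2\Omega_\pm$ has the
  form~$2\<\gamma+\rho,\nu\>+\abs\nu^2-\abs\beta^2-2\<\rho,\beta\>$,
  where~$\gamma$ is a highest weight of~$V$ and~$\nu$ is a weight of~$V^\beta$.
  Since~$\gamma_{\pm s}$ is a sum of distinct fundamental weights,
  we have~$\abs{\<\gamma,\nu\>}\le\<\rho,\beta\>$.
  Likewise~$\abs{\<\rho,\nu\>}\le\<\rho,\beta\>$. Thus
	$$-3\<\rho,\beta\>-\tfrac12\abs\beta^2\le\Omega_\pm\le\<\rho,\beta\>\;,$$
  and~$D_sD_0+D_0D_s=2D_0^2+\Omega_+-\Omega_-\ge\frac32\abs\beta^2$.
\end{proof}

\begin{Proposition}\label{IndProp}
  Let~$U'=U$, or assume~{\rm(a)} and~{\rm(b)} and let~$U'=N^\perp$.
  For every metric~$\bar g$ on~$M$,
  there is some~$t\in Z\cap U'$ with~$\ker\bar D_t\ne0$.
\end{Proposition}

\begin{proof}
  For~$S^4$, the module~$V$ is the quaternionic spin representation
  of~$\Spin(5)$, so~$J^2=-1$.
  The statement for~$M\times S^4$ with a product metric implies that for~$M$,
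  because the squares of the twisted operators of the factors add up.
  So we may assume that~$J^2=1$ in~\eqref{JRel}.

  By Proposition~\ref{ShortProp}, $Z'=Z\cap U'$ is a product of
  intervals and discs. There is one for each~$b\in B$,
  except that for~$U'=N^\perp$, the intervals of a factor with~$k_j\ge2$
  that is not a Lie group are replaced by the single interval~$[-1,1]\,v$.
  Each of these balls governs one tensor factor of~$\cV$.
  Over the boundary of the ball, this factor is flat,
  and we trivialise it by parallel transport from the base point.
  These trivialisations are continuous in~$t$ and compatible with~$J$.
  So we may collapse the boundary of each ball to a point.
  We obtain a Real family of twisted Dirac operators over a product of
  spheres~$\cX$, which contains the interior~$Z'_0$ of~$Z'$ as an open cell.

  For~$\xi\in\R^n\cong\frp$, let~$R_\xi$ be right Clifford multiplication
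  by~$\xi$ followed by the grading operator.
  Then~$\bar D_t+R_\xi$ is odd and selfadjoint,
  with square~$\bar D_t^2+\abs\xi^2$.
  This family has an index in the compactly supported
  group~$KR(\cX\times\R^n)$, see~\cite{AS}.
  The index does not depend on~$\bar g$,
  and it vanishes if all~$\bar D_t$ are invertible.
  We compute it for~$\bar g=g$.

  By Lemma~\ref{InvLemma} and Proposition~\ref{CliffProp}~(2),
  the family is invertible except at~$(t,\xi)=(0,0)$.
  Over~$Z'_0\times\R^n$, it is the sum of an invertible family
  and the family~$C_t+R_\xi$ on~$K$.
  So the index is the image of the class~$[K]$ of the latter family under
  \begin{equation}\label{Push}
    KR(U'\oplus\R^n)\cong KR(Z'_0\times\R^n)
    \longrightarrow KR(\cX\times\R^n)\;.
  \end{equation}

  This map is injective.
  Indeed, let~$P$ be the real permutation representation on the set of spheres.
  A sphere times a line is a punctured vector space,
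  so~$\cX\times P$ embeds equivariantly as an open subset of~$U'\oplus P$.
  The composite open embedding~$Z'_0\times P\to U'\oplus P$ is equivariantly
  isotopic to a linear isomorphism.
  Hence~\eqref{Push} has a left inverse after multiplying both spaces by~$P$.
  The same then holds for~$P\otimes\C$ in place of~$P$,
  and this factor is removed by $(1,1)$-periodicity~\cite{At}.

  On~$K$, we have~$(C_t+R_\xi)^2=Q(t)+\abs\xi^2$,
  so~$[K]$ is the class of a graded Real Clifford module.
  By Atiyah's Real form of the Atiyah-Bott-Shapiro isomorphism
  (\cite{At}, see also~\cite[Section~I.10]{LM}),
  $[K]=0$ if and only if~$K$ carries an odd selfadjoint involution~$A$
  that commutes with~$J$ and anticommutes with~$C_t+R_\xi$
  for all~$(t,\xi)\in U'\oplus\R^n$.

  Now~$K$ is even a module over the complex Clifford algebra
  of~$U\oplus\R^n$, which has~$2\abs I+k+n$ generators.
  By Proposition~\ref{CliffProp}~(3), this algebra is all of~$\End K$.
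  Therefore~$A$ would be an odd element of the subalgebra generated
  by the~$C_s$ with~$s\perp U'$.
  For~$U'=U$, there is no such element except zero.
  For~$U'=N^\perp$, Proposition~\ref{ShortProp} gives~$\dim N\le2$,
  so~$A=C_s$ for some~$s\in N$.
  But then~$JAJ^{-1}=C_{s^*}=-A$.
  So~$[K]\ne0$ in both cases.
\end{proof}

\section{Upper Bounds and Rigidity}\label{RigSect}

Let~$\bar g\ge g$.
Propositions~\ref{IndProp} for~$U'=U$, \ref{RoundProp}~(2) and~\ref{EstProp}
prove the inequality of Theorem~\ref{thm2}.

Now assume~(a) and~(b).
Proposition~\ref{IndProp} gives~$t\in Z\cap N^\perp$
and~$0\ne\psi\in\ker\bar D_t$.
By Propositions~\ref{RoundProp}~(1) and~\ref{EstProp},
we have~$\lambda_1(\bar D^2)\le\lambda_1(D^2)$, so~$g$ is extremal.

Suppose that equality holds. Then~$t=0$.
As in Listing's argument in~\cite{G}, we pass to a pointwise equality.
For a minimal corner~$s$, we have
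	$$\lambda_1(D^2)\norm\psi^2\le\norm{\bar D_s\psi}^2
	=\norm{C^\mu_s\psi}^2
	\qquad\text{and}\qquad(C^\mu_s)^2\le\lambda_1(D^2)\;,$$
so~$\abs{C^\mu_s\psi}^2=\lambda_1(D^2)\abs\psi^2$ everywhere.

Consider a point~$p$ with~$\psi_p\ne0$, and suppose that~$\mu_1<1$ at~$p$.
By~\eqref{SignAv} and strict convexity of the norm,
$C^\delta_s\psi_p=C^\mu_s\psi_p$ for all~$\delta$ of positive probability.
These include~$(1,1,\dots,1)$ and~$(-1,1,\dots,1)$.
Hence~$\pi_s(e_1)\psi_p=0$,
and~$\psi_p\in K$ by Proposition~\ref{CliffProp}~(4).
Because~$\psi_p$ is $H$-invariant,
the vectors~$X\in\frp$ with~$\pi_s(X)\psi_p=0$ form a nonzero $H$-submodule.
It contains the tangent space of some irreducible factor of~$M$.
Let~$s'\ne0$ be the component of~$s$ that belongs to this factor.
Then~$C_{s'}\psi_p=0$, which contradicts~$C_{s'}^2=Q(s')>0$ on~$K$.

So~$\bar g=g$ wherever~$\psi\ne0$.
This set is dense by~\cite{Baer1}, and therefore~$\bar g=g$.

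\section{Oscillating Metrics}\label{OscSect}

We prove Theorem~\ref{thm3}.
Give the set of pairs~$(g,\vartheta)$ the coarsest topology for which
the metric, with its $C^0$-topology,
and all eigenvalues of~$(D_g+c_g(\vartheta))^2$ are continuous.
We must show that the pairs with~$\vartheta=0$ are dense.

We use the following criterion.
Let~$P_\delta$ and~$P$ be selfadjoint elliptic operators of first order
on the same $L^2$-space.
Let~$T_\delta$ be smooth bundle automorphisms that converge uniformly
to the identity as~$\delta\to0$, and suppose that
\begin{equation}\label{Crit}
  P_\delta T_\delta\longrightarrow P
  \qquad\text{in the norm of operators }H^1\to L^2\;.
\end{equation}
For~$z=\sqrt{-1}$, the
resolvents~$(P_\delta-z)^{-1}=T_\delta\,((P_\delta-z)T_\delta)^{-1}$
then converge in norm to~$(P-z)^{-1}$.
So do their singular values, and hence each~$\lambda_j(P_\delta^2)$
converges to~$\lambda_j(P^2)$.

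Call a form {\em elementary\/} if it equals~$\pm h^2\,du_1\wedge\dots\wedge du_p$,
where the~$u_i$ are some of the coordinates on a coordinate ball
and~$h$ is smooth with compact support in that ball.
Every form is a finite sum of elementary forms.
To see this, use a partition of unity by squares,
and write each coefficient as a difference of positive functions.
Given~$g$, the Gram-Schmidt process puts an elementary form~$\vartheta_0$
into the shape
	$$c(\vartheta_0)=\pm f^2\abs{du}\,c_1\cdots c_p\;.$$
Here~$u=u_1$, the function~$f$ is smooth with compact support,
and~$e_1,e_2,\dots$ is a local orthonormal frame
with~$e_1(u)=\abs{du}$ and~$e_i(u)=0$ for~$i\ge2$.
Below, $\eta$ is any form with degrees~$\equiv3$ mod~$4$,
and~$O(\delta)$ refers to uniform bounds on coefficients.

\begin{Lemma}\label{Deg3}
  If~$\vartheta_0$ is elementary of degree~$3$,
  then~$(g,\eta+\vartheta_0)$ is a limit of pairs~$(g_\delta,\eta)$.
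\end{Lemma}

\begin{proof}
  Put~$a=\sqrt2\,\delta f$. On the span of~$e_2$ and~$e_3$, define
	$$b_\delta=\cosh a+\sinh a\cdot F(u/\delta^2)\;,\qquad
	F(\tau)=\begin{pmatrix}\cos\tau&\pm\sin\tau\\
		\pm\sin\tau&-\cos\tau\end{pmatrix},$$
  and extend~$b_\delta$ by the identity.
  Let~$g_\delta$ be the metric for which the
  frame~$\bar e_i=b_\delta e_i$ is orthonormal.
  Then~$g_\delta=g+O(\delta)$, and~$g_\delta=g$ outside the support of~$f$.
  As~$\det b_\delta=1$, both metrics have the same volume form.
  We identify their spinor bundles by means of~$b_\delta$.

  In an orthonormal frame, the Dirac operator is
	$$\sum_ic_i\bigl(e_i+\tfrac12\operatorname{div}e_i\bigr)
	+\frac14\sum_{i<j<l}\bigl(\<[e_i,e_j],e_l\>+\<[e_j,e_l],e_i\>
		+\<[e_l,e_i],e_j\>\bigr)\,c_ic_jc_l\;.$$
  The derivatives of the matrix~$b_\delta$ along~$e_2,e_3,\dots$
  are~$O(\delta)$, and its first row and column are constant.
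  So~$\operatorname{div}\bar e_i=\operatorname{div}e_i+O(\delta)$.
  The brackets also change by~$O(\delta)$, except that
	$$[\bar e_1,\bar e_j]=[e_1,e_j]
	+\delta^{-2}\abs{du}\sinh a\cdot F'e_j+O(\delta)
	\qquad\text{for }j=2,3\;.$$
  The extra terms contribute only to the coefficient of~$c_1c_2c_3$,
  namely by
	$$\frac{\abs{du}\sinh a}{4\delta^2}
	\bigl(\<b_\delta^{-1}F'e_2,e_3\>-\<b_\delta^{-1}F'e_3,e_2\>\bigr)\;.$$
  We have~$b_\delta^{-1}F'=\cosh a\cdot F'-\sinh a\cdot FF'$,
  where~$F'$ is symmetric
  and~$FF'=\pm\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$.
  So the contribution
  is~$\pm\frac12\delta^{-2}\abs{du}\sinh^2a=\pm f^2\abs{du}+O(\delta)$.
  Hence
	$$D_{g_\delta}+c_{g_\delta}(\eta)=D_g+c_g(\eta+\vartheta_0)+O(\delta)\;,$$
  and~\eqref{Crit} holds with~$T_\delta=1$.
\end{proof}

\begin{Lemma}\label{Deg7}
  If~$\vartheta_0$ is elementary of degree~$p\ge7$ with~$p\equiv3$ mod~$4$,
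  then~$(g,\eta+\vartheta_0)$ is a limit of pairs~$(g,\eta+\eta_\delta)$,
  where~$\eta_\delta$ has components only in degrees~$3$ and~$p-4$.
\end{Lemma}

\begin{proof}
  Put~$X_1=f\,c_1c_2c_3c_4$ and~$X_2=\pm f\,c_1c_5\cdots c_p$,
  with the sign chosen so that~$c(\vartheta_0)=-\abs{du}\,c_1X_2X_1$.
  These two elements anticommute, and both have square~$f^2$.
  So~$X(\tau)=X_1\cos\tau+X_2\sin\tau$ satisfies~$X'X=X_2X_1$. Define
	$$T_\delta=1+\delta\,X(u/\delta^2)\qquad\text{and}\qquad
	c(\eta_\delta)=-\delta^{-1}\abs{du}\,c_1X'(u/\delta^2)\;.$$
  Then~$\eta_\delta$ has the stated degrees.
  We have~$DT_\delta=D-c(\eta_\delta)+O(\delta)$
  and~$c(\eta_\delta)T_\delta=c(\eta_\delta)+c(\vartheta_0)$. Thus
	$$\bigl(D+c(\eta+\eta_\delta)\bigr)\,T_\delta
	=D+c(\eta+\vartheta_0)+O(\delta)\;,$$
  and~\eqref{Crit} applies.
\end{proof}

By Lemma~\ref{Deg3} and induction on the number of elementary summands,
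the closure of the set of pairs~$(g,0)$ contains all pairs~$(g,\vartheta)$
with~$\vartheta$ of degree~$3$.
By Lemma~\ref{Deg7} and induction on the top degree of~$\vartheta$
and the number of elementary summands of that degree, it contains all pairs.
This proves Theorem~\ref{thm3}.\qquad\qed

\section{Counterexamples}\label{CounterSect}

Let~$A\in\Cl(\frp)^H$ be real, odd and selfadjoint.
Then~$A=c(\vartheta)$ for a $G$-invariant form~$\vartheta$
with degrees~$\equiv3$ mod~$4$.
Multiply the metrics of Theorem~\ref{thm3} by constants tending to~$1$
so that they dominate~$g$. We obtain metrics~$\bar g_\nu$ with
\begin{equation}\label{Approx}
  \bar g_\nu\ge g\;,\qquad\bar g_\nu\to g\;,\qquad\text{and}\qquad
  \lambda_1(D_{\bar g_\nu}^2)\to\lambda_1\bigl((D+A)^2\bigr)\;.
\end{equation}

Suppose that~(a) or~(b) fails.
If~(a) fails, Proposition~\ref{ShortProp} gives a $Q$-unit vector~$s\in N$
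with~$s^*=s$, and we put~$A_K=C_s|_K$.
If~(b) fails, it gives $Q$-orthonormal vectors~$s_1,s_2,s_3\in N$
with~$s_i^*=-s_i$, and we put~$A_K=\sqrt{-1}\,C_{s_1}C_{s_2}C_{s_3}|_K$.
In both cases, $A_K$ is an odd selfadjoint involution that commutes with~$J$.
It anticommutes with~$C_{s'}$ for each minimal corner~$s'$,
by Proposition~\ref{CliffProp}~(2).

The operator~$A_K$ commutes with right Clifford multiplication
and with the~$T_b$.
By Proposition~\ref{CliffProp}~(3), the joint eigenspaces of the~$T_b$ in~$K$
are multiplicity spaces of distinct $H$-types of~$\Sigma$.
Hence~$A_K$ is induced by an $H$-equivariant endomorphism of~$\Sigma$
that commutes with right multiplication,
that is, by an element~$A\in(\Cl(\frp)\otimes\C)^H$.
The passage from~$A$ to~$A_K$ respects grading, adjoints and conjugation.
So we may take~$A$ odd, selfadjoint and real.

The potential~$A$ preserves the decomposition~\eqref{PW}.
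For~$x\in\cM$, consider the corner~$s'=(x,1,\dots,1)$.
The corresponding action on~$V$
identifies~$(\Sigma\otimes V^{\gamma_x})^H$ with~$K$,
and there~$D$ and~$A$ act as~$C_{s'}$ and~$A_K$.
By Proposition~\ref{EigenProp}, we get
	$$(D+\delta A)^2=\lambda_1(D^2)+\delta^2$$
on the first eigenspace of~$D^2$.
The rest of the spectrum is separated from~$\lambda_1(D^2)$ by a gap.
So~$\lambda_1((D+\delta A)^2)>\lambda_1(D^2)$ for small~$\delta\ne0$,
and~\eqref{Approx} completes the proof of Theorem~\ref{thm1}.\qquad\qed

\begin{Example}\label{G2Ex}
We show that the constant in Theorem~\ref{thm2} is optimal.
Let~$M=L=\G_2$, normalised as in~\eqref{QGroup}
with~$\abs{\varpi_1}^2=2$ and~$\abs{\varpi_2}^2=6$.
With~$v$, $\one$ and~$u$ as in~\eqref{Centre}, we have
	$$Q(v)=114\;,\quad Q(\one)=126\;,\quad Q(v,\one)=-36\;,\quad
	Q(u,\one)=6\;,\quad Q(u)=\tfrac{114}{363}\;.$$
The module~$\Sigma$ has only one $H$-type, namely~$V^{\rho_L}$.
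So~$(\Cl(\frp)\otimes\C)^H$ is the Clifford algebra generated by
the elements~$A_z$ that act on~$K$ as~$C_z$, for~$z\in\R^2$.
These are real, and they are all of its odd selfadjoint elements.
By~\eqref{Approx}, it suffices to prove that
	$$(D-A_u)^2\ge114+Q(u)=\tfrac{364}{363}\cdot114\;.$$

The representations of~$L\times L$ are indexed by pairs~$(\beta,\beta')$.
On the corresponding summand, $D^2=2c_L(\beta)+2c_L(\beta')+42$,
where~$c_L(\beta)=\abs\beta^2+2\<\rho_L,\beta\>$.
The values of~$c_L$ at~$\varpi_1$, $\varpi_2$, $2\varpi_1$ and~$\rho_L$
are~$12$, $24$, $28$ and~$42$, and all other nonzero values are at least~$48$.
Up to order, the only pairs with~$V^{\rho_L}\subset V^\beta\otimes V^{\beta'}$
and~$D^2<138$ are therefore~$(\varpi_1,\varpi_2)$, $(\rho_L,0)$
and~$(2\varpi_1,\varpi_1)$.
On all other summands, $(D-A_u)^2\ge(\sqrt{138}-1)^2>115$.

For each of the three pairs, $V^{\rho_L}$ occurs once.
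So~$D$ acts on the multiplicity space as some~$A_z$,
and~$(D-A_u)^2=Q(z-u)$.
The first two pairs give~$z=\pm v$ and~$z=\pm\one$,
and then~$Q(z-u)\ge114+Q(u)$ by the choice of~$u$.

For the third pair, $Q(z)=122$.
For~$e_i=(X,-X)\in\frp$, put~$\hat e_i=(X,X)\in\frh$,
and let~$\sigma$ be the action of~$\frh$ on~$\Sigma$.
At the corner~$\one$, the second factor of~$L\times L$ acts trivially on~$V$.
So~$A_\one=-\sum_ic_i\,\sigma(\hat e_i)$
is a multiple of the Cartan $3$-form,
and~$c_iA_\one+A_\one c_i$ is a fixed multiple of~$\sigma(\hat e_i)$.
On $H$-invariants, $DA_\one+A_\one D$ is therefore a fixed multiple
of~$\sum_i\pi(e_i)\pi(\hat e_i)$, where~$\pi$ is the representation~$(\beta,\beta')$,
and hence of~$c_L(\beta)-c_L(\beta')$.
The pair~$(\rho_L,0)$ determines the constant, and we get
	$$Q(z,\one)=3\bigl(c_L(\beta)-c_L(\beta')\bigr)=\pm48\;.$$
It follows that~$\pm z=v+\frac23\one$ or~$\pm z=-v+\frac2{21}\one$.
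In both cases~$\abs{Q(z,u)}\le4$, so~$Q(z-u)\ge114+Q(u)$.
This completes the proof of Theorem~\ref{thm2}.

For~$M=\SU(3)$, we have~$Q(v)=\frac{50}3$,
$u=\frac1{27}\one=u^*$ and~$Q(u)=\frac2{81}$.
The four corners again give~$(D-A_u)^2\ge Q(v)+Q(u)$,
and~$D^2\ge\frac{70}3$ on all other summands.
Together with the rounding after~\eqref{Centre}, this shows that
	$$\sup_{\bar g\ge g}\lambda_1(\bar D^2)
	=\frac{676}{675}\,\lambda_1(D^2)\qquad\text{on }\SU(3)\;.$$
\end{Example}

\end{document}
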